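# Explicit Conservative Integrators for Polynomial Invariants

Claude

*Autonomous unpublished manuscript*

**Abstract**

Known explicit integrators conserve several nonlinear invariants exactly only when the problem has special structure, such as a common diagonal form or a common scaling symmetry. We show that a rank condition suffices. Given any number of real polynomial invariants of any degrees, with sufficiently large Birch rank, any one-step method can be made exactly conservative by a bounded number of arithmetic operations and real root extractions. The method keeps its order wherever the gradients of the invariants are independent. The general rank threshold is very large. For quadratic and cubic invariants we give a separate algorithm with a small threshold, which uses only linear algebra and square roots. We apply it to truncated magnetohydrodynamics and to the Korteweg–de Vries equation.

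## I. Introduction

Runge–Kutta methods conserve linear invariants automatically, but those that conserve all quadratic invariants are implicit [1,2]. Shadwick, Bowman and Morrison [3] showed that explicit conservation becomes possible once square roots are admitted. Their second-order predictor–corrector conserves the energy and enstrophy of the truncated Euler equations by advancing the squared amplitudes, in which both invariants are linear. For other problems one must find a linearizing transformation and invert it. This was done for the $n$-body problem by Kotovych and Bowman [4], but even for the Lotka–Volterra system the inversion is iterative [3].

Most later work corrects the output of a conventional method. For a single quadratic invariant, projection and relaxation give closed formulas of any order [5–7]. Tapley [8] obtains closed formulas for invariants that are homogeneous under a known flow, and for several such invariants when they scale under a common commuting family of flows.

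For general families of invariants a nonlinear equation remains. It is a small system in multiple relaxation [9] and in discrete gradient correction [10]. It is a scalar equation in the schemes of Ranocha and Ketcheson [11], which conserve mass, momentum and energy for several dispersive equations. Stopping the iteration after one Newton step gives an explicit method whose conservation is only approximate [12]. Jiang, Wang and Gong [7] list explicit high-order conservation of several invariants as a problem for future work.

There is a related literature on equations in many unknowns. Brauer [13] solved such systems by successive diagonalization, which yields solutions by complex radicals (see also [14]). Over the reals, Birch [15] and Lampert and Snowden [16] treat forms of odd degree. Physical invariants, however, are often even and definite. An integrator also needs a real solution close to a prescribed point.

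The purpose of this paper is to remove the nonlinear equation for all polynomial invariants of large rank. Our main result, Theorem 2, gives explicit exactly conservative integrators of every order for $m$ invariants of degree at most $d$. It assumes that their Birch rank exceeds a bound which, for fixed $d$, is polynomial in $m$. No symmetry, diagonal form or property of the vector field is used. To our knowledge this is the first result of this kind.

The construction restricts the invariants to a subspace on which they are even in every coordinate, so that squaring the coordinates halves the degree. A small deliberate offset keeps the squares nonnegative. The squaring comes from [3]. The successive choice of directions and the use of odd roots come from [13,15]; a quadratic version appears in [17]. Removing odd terms by a Borsuk–Ulam argument is a step in the work of Dol'nikov and Karasev [18]. Our last reduction is a local, real analogue of the universality theorem of Kazhdan and Ziegler [19].

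We begin with a model problem whose three quadratic invariants cannot be diagonalized together. We then treat degrees two and three, prove the general theorem, and apply both results to wave equations and lattices.

## II. A Model Problem

Consider two-dimensional ideal magnetohydrodynamics on a periodic square,

$$\partial_t\omega+\{\psi,\omega\}=\{a,j\},\qquad \partial_t a+\{\psi,a\}=0,\qquad \omega=-\Delta\psi,\quad j=-\Delta a .$$

Project these equations onto finitely many real Fourier modes of nonzero wavenumber. The truncation conserves energy, cross helicity and mean square potential [20]:

$$E=\tfrac12\sum_k k^2(\psi_k^2+a_k^2),\qquad X=\sum_k k^2\psi_ka_k,\qquad A=\tfrac12\sum_k a_k^2. \tag{1}$$

It is useful to see first why diagonal invariants $I(x)=\sum_k w_kx_k^2$, with $w_k\in\mathbb R^m$, are easy. If $y$ is an approximate solution and $c$ is the required value of $I$, put

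$$z_k=y_k\sqrt{1+\lambda\cdot w_k},\qquad \Big(\sum_k y_k^2\,w_kw_k^{T}\Big)\lambda=c-I(y).$$

Then $I(z)=c$. The matrix is $\frac14 DI(y)DI(y)^T$, which is invertible when the gradients are independent. This elementary variant of [3] handles the three-wave and $n$-wave problems with a predictor of any order.

It does not apply to (1). Relative to the definite form $E$, the forms $X$ and $A$ act on mode $k$ by the matrices

$$\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \begin{pmatrix}0&0\\0&k^{-2}\end{pmatrix}.$$

These do not commute, so no linear change of variables diagonalizes all three invariants.

What the model does offer is large rank. The combination $\lambda_1E+\lambda_2X+\lambda_3A$ has on mode $k$ the Hessian

$$\begin{pmatrix}\lambda_1k^2&\lambda_2k^2\\ \lambda_2k^2&\lambda_1k^2+\lambda_3\end{pmatrix}, \tag{2}$$

which vanishes only for $\lambda=0$. Every nontrivial combination therefore has rank at least the number of modes.

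## III. Conservative Integrators for Quadratic and Cubic Invariants

### A. Predictor–Corrector

Let $\dot x=f(x)$ be a smooth system on $\mathbb R^n$ with invariants $I=(I_1,\dots,I_m)$. A point is *regular* if $DI$ has rank $m$ there. Differentiating $I\circ\Phi_t=I$, where $\Phi_t$ is the flow, shows that a solution with regular initial condition stays regular.

A map is given in *closed form* if it is computed by a program of bounded length that uses real constants, comparisons, the four arithmetic operations, square roots of nonnegative numbers, and real roots of odd order. Arithmetic is exact throughout.

A *corrector* on a compact set $\Omega$ is a map $\Pi$ for which there are constants $\delta,C>0$ such that

$$I(\Pi(y,c))=c,\qquad |\Pi(y,c)-y|\le C\,|I(y)-c| \tag{3}$$

whenever $y\in\Omega$ and $|I(y)-c|\le\delta$. Given a predictor $\Psi_\tau$ with local error $O(\tau^{p+1})$, we integrate by

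$$x_{j+1}=\Pi(\Psi_\tau(x_j),c),\qquad c=I(x_0). \tag{4}$$

The usual argument for projection methods [2, §IV.4] applies, and it needs no continuity of $\Pi$. Let $\Omega$ be a neighborhood of the solution $x(t)$, $0\le t\le T$. Suppose that $x_j$ is near this arc and $I(x_j)=c$. Since $I(\Phi_\tau(x_j))=c$, the predictor misses $c$ by $O(\tau^{p+1})$. For small $\tau$, (3) then gives $I(x_{j+1})=c$ and $|x_{j+1}-\Phi_\tau(x_j)|\le C'\tau^{p+1}$. If $\kappa$ is a Lipschitz constant for $f$, it follows that

$$|x_{j+1}-x((j+1)\tau)|\le e^{\kappa\tau}|x_j-x(j\tau)|+C'\tau^{p+1}.$$

Summing gives a global error $O(\tau^p)$, which also keeps the iterates near the arc. Thus *(4) is exactly conservative and has order $p$*. If $\Omega$ is a neighborhood of the whole level set $I=c$, the same local estimate shows that (4) can be continued forever with any sufficiently small fixed step.

It remains to find correctors in closed form.

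### B. A Square-Root Corrector

Suppose that the invariants have degree at most three. We eliminate any linear ones by working in the affine subspace that they define. Let $V$ be a subspace on which the cubic parts of all the $I_i$ vanish. For quadratic invariants any subspace will do. Writing $Q_x(v)=\frac12D^2I(x)(v,v)$, we have

$$I(x+v)=I(x)+DI(x)v+Q_x(v),\qquad v\in V. \tag{5}$$

At a regular point $y$, let $G=DI(y)^T[DI(y)DI(y)^T]^{-1}$. We choose unit vectors $e_1,\dots,e_m\in V$ in succession, requiring

$$DI(y+Gu)\,e_l=0,\qquad D^2I(y+Gu)(e_j,e_l)=0\quad(j<l) \tag{6}$$

for all $u\in\mathbb R^m$. Equating coefficients in $u$ gives at most $\nu$ linear conditions on $e_l$, where

$$\nu=\begin{cases}m(m+1)+m(m-1)=2m^2&\text{for quadratic invariants},\\[2pt] \tfrac12m(m+1)(m+2)+m(m+1)(m-1)=\tfrac32m^2(m+1)&\text{for cubic invariants}.\end{cases}$$

To select $e_l$, take a unit vector $\lambda\in\mathbb R^m$ orthogonal to $Q_y(e_1),\dots,Q_y(e_{l-1})$, and an orthonormal basis $\{f_a\}$ of the solutions of (6) in $V$. Among the vectors $f_a$ and $(f_a\pm f_b)/\sqrt2$ with $a\ne b$, let $e_l$ be one that maximizes $|\lambda\cdot Q_y(e_l)|$.

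Let $M(u)$ be the $m\times m$ matrix with columns $Q_{y+Gu}(e_l)$. By (5) and (6), for all $t_l\ge0$,

$$I\Big(y+Gu+\sum_l\sqrt{t_l}\,e_l\Big)=I(y+Gu)+M(u)\,t. \tag{7}$$

The conservation equations are now linear in $t$, but their solution must be nonnegative. We ensure this by choosing $u$ to miss the target slightly, in a known direction. With $r=I(y)-c$ and $\mathbf 1=(1,\dots,1)^T$, set

$$u=-r-Q_y(Gr)-|r|^2M(0)\mathbf 1, \tag{8a}$$

$$t=M(u)^{-1}\,[\,c-I(y+Gu)\,], \tag{8b}$$

$$\Pi(y,c)=y+Gu+\sum_l\sqrt{t_l}\,e_l. \tag{8c}$$

**Theorem 1.** *Let $\Omega$ be a compact set of regular points. Suppose that, for every $y\in\Omega$ and every real $\lambda\ne0$, the form $\lambda\cdot Q_y$ has rank greater than $2\nu$ on $V$. Then (8) is a closed-form corrector on $\Omega$, and square roots are the only roots it uses.*

*Proof.* Let $\sigma$ be the minimum, over $y\in\Omega$ and $|\lambda|=1$, of the $(2\nu+1)$-th largest singular value of the matrix of $\lambda\cdot Q_y$ on $V$. By compactness, $\sigma>0$.

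Compressing a symmetric matrix to a subspace of codimension at most $\nu$ changes it by a matrix of rank at most $2\nu$. The matrix of $\lambda\cdot Q_y$ in the basis $\{f_a\}$ therefore has norm at least $\sigma$, so one of its entries has modulus at least $\sigma/\dim V$. Each entry is either the value of the form at some $f_a$, or half the difference of its values at $(f_a\pm f_b)/\sqrt2$. Hence $|\lambda\cdot Q_y(e_l)|\ge\sigma/\dim V$.

This bounds from below the distance of the $l$-th column of $M(0)$ from the span of the earlier columns. It follows that $|\det M(0)|\ge(\sigma/\dim V)^m$. Since the entries of $M(0)$ are bounded and $M(u)=M(0)+O(|u|)$, the inverse $M(u)^{-1}$ is uniformly bounded for small $u$.

Taylor expansion and (8a) give, uniformly on $\Omega$,

$$I(y+Gu)-c=r+u+Q_y(Gu)+O(|u|^3)=-|r|^2M(0)\mathbf 1+O(|r|^3).$$

Thus $t=|r|^2\mathbf 1+O(|r|^3)$, and $0\le t_l\le2|r|^2$ when $r$ is small. The radicals in (8c) are real, $I(\Pi)=c$ by (7), and $|\Pi-y|=O(|r|)$. ∎

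### C. Discussion

For the model problem, $m=3$ and $\nu=18$. Let $V$ be spanned by the $\psi$ and $a$ components of any 37 real modes. By (2), the rank hypothesis holds everywhere. We obtain explicit integrators of every order that conserve $E$, $X$ and $A$ exactly, for every regular initial condition.

The directions $e_l$ are found in a space of dimension 74, however many modes are retained. The correction therefore costs $O(n)$ operations and no evaluation of $f$. The level sets are compact, and by Sard's theorem almost all of them contain only regular points. On those, the integration continues indefinitely at a fixed small step.

## IV. Invariants of Arbitrary Degree

In higher degree, the analogue of (6) is nonlinear in $e_l$. It is nevertheless essentially of lower degree than the original problem, which suggests an induction. We carry this out for a dense set of polynomial systems and then transfer the result to the given invariants.

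### A. Local Solvers

Let $\mathcal P$ be the space of polynomial maps $F:\mathbb R^n\to\mathbb R^m$ with $\deg F_i\le d_i$, where $d_i\ge1$. Let $\mathcal P_0$ be the subspace on which $F(0)=0$. By a *formula* we mean a closed-form program without comparisons. A formula is continuous wherever it is defined, and Cramer's rule is an example.

Call $F^0\in\mathcal P_0$ *solvable* if there are a constant $C$ and a formula $S$ in the coefficients of $F$, defined on a neighborhood of $F^0$ in $\mathcal P$, such that

$$F(S(F))=0,\qquad |S(F)|\le C|F(0)|. \tag{9}$$

In particular $S(F^0)=0$. Solvability is an open condition in $\mathcal P_0$, and it is unaffected by invertible linear changes of variables.

Define $N(m,1)=m$ and, for $d\ge2$,

$$L=N(m,\lfloor d/2\rfloor),\qquad q=m\binom{(m+1)L+d}{d},\qquad N(m,d)=(m+1)L(q+1)+N(q,d-1). \tag{10}$$

The function $N$ is nondecreasing in both arguments and is a polynomial in $m$ for fixed $d$.

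**Proposition.** *If every $d_i\le d$ and $n\ge N(m,d)$, the solvable maps are dense in $\mathcal P_0$.*

For $d=1$, the maps with $DF(0)$ of rank $m$ are dense, and the least-norm solution of the linear system satisfies (9). In the next two subsections we take $\max d_i=d\ge2$ and assume the Proposition for all smaller degrees and all numbers of equations.

### B. Removing the Odd Terms

Call a multi-index *odd* if at least one of its entries is odd. Call a polynomial *even* if it is even in each variable separately. If $d$ is odd, let $\mu$ be the number of components with $d_i=d$. If $d$ is even, let $\mu=0$. Put $\Lambda=(\mu+1)L$.

*A real reference frame.* Let $F^*\in\mathcal P_0$ be arbitrary. We first find independent vectors $a_1,\dots,a_\Lambda$ such that $F^*(\sum_l s_la_l)$ is even in $s$.

Choose $\Lambda$ independent subspaces of dimension $q+1$, and let $a_l$ range over the unit sphere of the $l$-th. The coefficient of $s^\alpha$ in $F_i^*(\sum_l s_la_l)$ is homogeneous of degree $\alpha_l$ in $a_l$. It is therefore a section of a line bundle over $(\mathbb{RP}^q)^\Lambda$, with first Stiefel–Whitney class $\sum_l\alpha_lh_l$ in the cohomology ring

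$$\mathbb F_2[h_1,\dots,h_\Lambda]/(h_1^{q+1},\dots,h_\Lambda^{q+1}).$$

This class is nonzero when $\alpha$ is odd. There are at most $q$ pairs $(i,\alpha)$ with $\alpha$ odd and $|\alpha|\le d_i$. The product of their classes is a nonzero polynomial of degree at most $q$, so it is nonzero in the ring. This product is the top Stiefel–Whitney class of the sum of the line bundles. Every section of the sum therefore has a zero [21, §4], and a zero is the required frame.

Use coordinates $(s,w)$ on $\mathbb R^n$, with $s$ along the $a_l$ and $w$ in a complement $W$. By (10), $\dim W\ge N(q,d-1)\ge m$. Call the indices $1,\dots,L$ *principal*. Divide the other indices into groups $\mathcal B_1,\dots,\mathcal B_L$ of $\mu$ *auxiliary* indices each.

Let $\mathcal H\subset\mathcal P_0$ be the subspace in which the coefficient of every odd monomial $s^\alpha$ vanishes, except possibly the coefficients of $s_j^d$ with $j$ auxiliary. Monomials containing $w$ are unrestricted. Since $F^*\in\mathcal H$, it suffices to show that the solvable maps are dense in $\mathcal H$.

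*The systems of lower degree.* Given $F\in\mathcal P$ and vectors $e_1,\dots,e_{l-1}$, let $\Gamma_l$ be the polynomial map on $W$ with components

$$\Gamma_{l,i,\alpha}(w)=[s^\alpha]\,F_i\big(s_1e_1+\dots+s_{l-1}e_{l-1}+s_l(a_l+w)\big). \tag{11}$$

Here $[s^\alpha]$ extracts a coefficient, and $\alpha$ runs over the odd multi-indices in $l$ variables with $|\alpha|\le d_i$ and $1\le\alpha_l\le d-1$. There are at most $q$ components. We assign to the component (11) its degree bound $\alpha_l$.

For $F^0\in\mathcal H$ and $e_j=a_j$, call this map $\Gamma_l^0$. It vanishes at $w=0$. For $1\le|\beta|\le\alpha_l$, the coefficient of $w^\beta$ in (11) is the coefficient in $F_i^0$ of

$$s_1^{\alpha_1}\cdots s_{l-1}^{\alpha_{l-1}}\,s_l^{\alpha_l-|\beta|}\,w^\beta .$$

These are distinct, unrestricted coefficients. Hence $F^0\mapsto\Gamma^0_l$ is a linear surjection from $\mathcal H$ onto the corresponding space $\mathcal P_0$.

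Next, let $J^0(t)$ consist of the components with $d_i\ge2$ of

$$F^0\Big(\sum_{k\le L}\sqrt{t_k}\,a_k\Big).$$

This is a polynomial map in $L$ variables, with degree bounds $\lfloor d_i/2\rfloor$. The map $F^0\mapsto J^0$ is also a linear surjection from $\mathcal H$ onto the corresponding space $\mathcal P_0$.

When $d$ is odd, write $T$ for the $\mu$-vector of degree-$d$ parts of $F$, and $T^0$ for that of $F^0$. Each of the following conditions defines an open dense subset of $\mathcal H$:

1. Every $\Gamma_l^0$ is solvable.
2. $J^0$ is solvable.
3. $DF^0(0)$ has rank $m$.
4. If $d$ is odd, then for each $k$ the vectors $T^0(a_j)$, $j\in\mathcal B_k$, are independent.

For the first two, use the induction hypothesis and the fact that linear surjections pull open dense sets back to open dense sets. The third holds because the linear terms in $w$ are unrestricted. The fourth holds because $T^0(a_j)$ is the unrestricted coefficient of $s_j^d$. Fix an $F^0$ satisfying all four conditions. We shall show that it is solvable.

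*Moving the frame.* Let $S_l$ be a solver near $\Gamma_l^0$. For $F\in\mathcal P$ near $F^0$, define in succession

$$e_l=a_l+S_l(\Gamma_l),\qquad l=1,\dots,\Lambda .$$

At $F=F^0$ this gives $e_l=a_l$. By continuity, all these formulas are defined on a neighborhood of $F^0$.

Consider an odd monomial $s^\alpha$ in $F(\sum_l s_le_l)$, and let $l$ be the last index with $\alpha_l\ne0$. Its coefficient has been made zero by the choice of $e_l$, unless $\alpha_l=d$. If $d$ is even, no odd monomial remains, and we put $\hat e_k=e_k$ for $k\le L$.

If $d$ is odd, the remaining odd terms are $\sum_l s_l^dT(e_l)$. For each principal $k$, solve

$$\sum_{j\in\mathcal B_k}\theta_j^{\,d}\,T(e_j)=-T(e_k).$$

By condition 4 this is a nonsingular linear system for the $\theta_j^d$. Take real $d$-th roots and put $\hat e_k=e_k+\sum_{j\in\mathcal B_k}\theta_je_j$. Substituting $s_j=\theta_js_k$ for $j\in\mathcal B_k$ cancels the remaining odd terms and leaves the other terms even. At $F^0$ we have $T^0(a_k)=0$, so all $\theta_j=0$.

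In either case we have formulas $\hat e_k(F)$, defined near $F^0$, such that

$$F\Big(\sum_{k\le L}s_k\hat e_k(F)\Big)\ \text{is even in }s,\qquad \hat e_k(F^0)=a_k. \tag{12}$$

### C. Halving the Degree

We now combine (12) with an offset like that of (8a). For $F$ near $F^0$, let $r=F(0)$, let $Q$ be the quadratic part of $F$, and let $G=DF(0)^T[DF(0)DF(0)^T]^{-1}$. Let $b$ be the constant vector $DJ^0(0)\mathbf 1$, extended by zeros in the components with $d_i=1$. Set

$$y=-G\big(r+Q(Gr)+|r|^2b\big).$$

Then

$$F(y)=-|r|^2b+O(|r|^3), \tag{13}$$

and the components of $F(y)$ with $d_i=1$ vanish exactly.

Apply (12) to $F'=F(y+\cdot)$, which tends to $F^0$ as $F\to F^0$. The expression

$$F\Big(y+\sum_k\sqrt{t_k}\,\hat e_k(F')\Big) \tag{14}$$

is a polynomial in $t$. Its components with $d_i=1$ are constant, hence zero. The other components form a map $J(t)$, with degree bounds $\lfloor d_i/2\rfloor$, which tends to $J^0$ as $F\to F^0$.

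The shifted map $\tilde J=J(|r|^2\mathbf 1+\cdot)$ also tends to $J^0$. By (13),

$$\tilde J(0)=|r|^2\,[DJ(0)-DJ^0(0)]\,\mathbf 1+O(|r|^3).$$

Let $S_0$ be a solver near $J^0$, with constant $C_0$. On a small enough neighborhood of $F^0$, the last equation gives $|\tilde J(0)|\le|r|^2/C_0$. Consequently

$$t=|r|^2\mathbf 1+S_0(\tilde J)$$

satisfies $J(t)=0$ and $0\le t_k\le2|r|^2$. The argument of $F$ in (14) is then real, is given by a formula, is a zero of $F$, and has norm $O(|r|)$. This is (9), and the Proposition is proved. ∎

### D. Passing to the Given Invariants

Let $I_i$ have degree $d_i\le d$ and leading form $T_i$. The *Birch rank* $B$ of $I$ (compare [22]) is the least codimension in $\mathbb C^n$ of a set

$$\Big\{x:\ \sum_{d_i=k}\lambda_i\nabla T_i(x)=0\Big\},$$

where $k\ge2$ and $\lambda\ne0$ is real. For quadratic invariants it is the least rank of a nontrivial combination. Put

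$$N=N(m,d^2),\qquad R(m,d)=m\binom{N+d^2}{d^2}.$$

The Taylor expansion of $I$ at a given point need not belong to the dense set of the Proposition. We gain the necessary freedom by a nonlinear substitution. Let $\mathcal V$ be the space of maps

$$\varphi(v)=\sum_{1\le|\gamma|\le d}\varphi_\gamma v^\gamma,\qquad v\in\mathbb R^N,\quad\varphi_\gamma\in\mathbb R^n .$$

For fixed $y$, define $\rho(\varphi)=I(y+\varphi(\cdot))-I(y)$. This belongs to the space $\mathcal P_0$ in $N$ variables with degree bounds $d\,d_i$, whose dimension $D$ is less than $R(m,d)$.

**Lemma.** *If $y$ is regular and $B\ge R(m,d)$, the image of $\rho$ has nonempty interior in this space.*

*Proof.* We show that $\rho$ is a submersion somewhere. It fails to be one at $\varphi$ exactly when, for some real unit vector $\eta=(\eta_{i,\alpha})\in\mathbb R^D$, the point $\varphi$ is critical for

$$g(\varphi)=\sum_{i}\ \sum_{1\le|\alpha|\le d\,d_i}\eta_{i,\alpha}\,[v^\alpha]\,I_i(y+\varphi(v)).$$

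Fix $\eta$, and let $a$ be the largest $|\alpha|$ for which some $\eta_{i,\alpha}\ne0$.

Suppose first that $a\le d$, and choose such an $\alpha$ with $|\alpha|=a$. Any product of $\varphi_\alpha v^\alpha$ with another term of $\varphi$ has degree greater than $a$ in $v$. Thus $\varphi_\alpha$ enters $g$ only linearly, and

$$\frac{\partial g}{\partial\varphi_\alpha}=\sum_i\eta_{i,\alpha}\nabla I_i(y)\ne0$$

by regularity. In this case $g$ has no critical points.

Now suppose that $a>d$. Let $k$ be the largest $d_i$ for which $\eta_{i,\alpha}\ne0$ with $|\alpha|=a$. Then $k\le d<a\le dk$, so $k\ge2$. Give each entry of $\varphi_\gamma$ the weight $d|\gamma|+1$. A monomial with $j$ factors in $[v^\alpha]I_i(y+\varphi(v))$ has weight $d|\alpha|+j$, where $j\le d_i$. All terms of $g$ therefore have weight at most $da+k$, and the part of exactly that weight is

$$g_*(\varphi)=\sum_{d_i=k}\ \sum_{|\alpha|=a}\eta_{i,\alpha}\,[v^\alpha]\,T_i(\varphi(v)).$$

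This is a form of degree $k$ in $\varphi$.

Take a real scalar polynomial $\xi\neq0$ of degree at most $d$ with $\xi(0)=0$. On the $n$-dimensional subspace $\varphi(v)=\xi(v)x$, we have

$$g_*=\sum_{d_i=k}\lambda_iT_i(x),\qquad \lambda_i=\sum_{|\alpha|=a}\eta_{i,\alpha}\,[v^\alpha]\,\xi(v)^k .$$

Every monomial of degree $a$ is a product of $k$ monomials with degrees between $1$ and $d$. By polarization it lies in the span of the powers $\xi^k$. We can therefore choose $\xi$ so that $\lambda\ne0$.

The complex critical set of $g_*$ is a cone, and it meets the complexified subspace in codimension at least $B$. Every component of the cone contains the origin. By the affine dimension theorem [23, Proposition I.7.1], the cone itself has codimension at least $B$.

Each partial derivative of $g_*$ is either zero or the highest-weight part of the corresponding derivative of $g$. For positive weights, an ideal and its ideal of highest-weight parts define sets of the same dimension [24, §15.8]. Hence the complex critical set of $g$ also has codimension at least $B$.

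For each $\eta$, then, the real critical set of $g$ has dimension at most $\dim\mathcal V-B$. The union of these sets over the unit sphere is semialgebraic, of dimension at most $\dim\mathcal V-B+D-1<\dim\mathcal V$. At any point outside this union, $\rho$ is a submersion. ∎

Fix a regular point $y_0$. By the Lemma and the Proposition, there is a $\varphi\in\mathcal V$ for which $I(y_0+\varphi(\cdot))-I(y_0)$ is solvable, with solver $S$. If $|y-y_0|$ and $|I(y)-c|$ are small, the map $F=I(y+\varphi(\cdot))-c$ lies in the domain of $S$. We may then define

$$\Pi(y,c)=y+\varphi(S(F)).$$

Since $F(0)=I(y)-c$ and $\varphi(0)=0$, (9) implies (3) for $y$ in a ball about $y_0$. A compact set of regular points is covered by finitely many such balls, and finitely many comparisons select a ball containing $y$. Together with Section III A, this proves our main result.

**Theorem 2.** *Let $I_1,\dots,I_m$ be real polynomials of degree at most $d$ with Birch rank at least $R(m,d)$. Then there is a closed-form corrector on every compact set of regular points.*

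*Consequently, for any smooth system with these invariants, any regular initial condition, any finite interval of existence and any $p$, scheme (4) with an explicit predictor of order $p$ is an explicit, exactly conservative method of order $p$ for all sufficiently small $\tau$. The corrector depends only on $I$ and the compact set. For fixed $d$, the threshold $R(m,d)$ is a polynomial in $m$.*

### E. Discussion

Regularity is also the standard hypothesis for iterative projection. The rank condition is the only additional assumption, and it cannot simply be omitted. For $I(x)=x_1^5+x_1$ every point is regular, but $B=1$. A closed-form corrector would express the real root of $x^5+x=c$ by radicals on some interval of $c$. The polynomial $x^5+x$ has four simple critical points with distinct values, so this equation has Galois group $S_5$ over $\mathbb C(c)$, and no such expression exists. This example concerns correctors; it does not exclude other integrators for particular systems of low rank.

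Theorem 2 is an existence theorem. The threshold produced by (10) is far beyond practical sizes. The reference frames and the covering are fixed before the integration begins, and we give no efficient way to compute them or to bound the number of balls. Theorem 1 has neither drawback. In both theorems the constants refer to a fixed system, and we have not analyzed rounding errors.

## V. Wave Equations and Lattices

### A. Korteweg–de Vries

Truncate $u_t+6uu_x+u_{xxx}=0$ on the circle to trigonometric polynomials of degree at most $K$. The Galerkin system conserves the mean of $u$ and

$$P=\tfrac12\int u^2,\qquad H=\int\big(\tfrac12u_x^2-u^3\big);$$

see [11]. After the mean is fixed, $m=2$ and $\nu=18$. The states that are not regular are the traveling waves of the truncated system, including the constants.

Let $V$ be spanned by $\cos kx$ and $\sin kx$ for $k_0\le k\le k_0+19$, where $k_0\ge20$ and $K\ge k_0+19$. None of these wavenumbers is the sum of two of them, so $\int v^3=0$ on $V$. At a state $y$,

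$$Q_y(v)=\Big(\tfrac12\int v^2,\ \tfrac12\int(v_x^2-6yv^2)\Big).$$

By Weyl's inequality, the eigenvalues of $-\partial_x^2-6y$ compressed to $V$ lie in pairs within $6\|y\|_\infty$ of the numbers $k^2$. These numbers are at least $2k_0+1$ apart. If $k_0\ge6\|y\|_\infty$, no eigenvalue has multiplicity greater than two. Every nontrivial combination $\lambda\cdot Q_y$ then has rank at least $38>2\nu$.

Theorem 1 therefore applies on any compact set of regular states with $\|y\|_\infty\le k_0/6$. Mass, momentum and energy are conserved exactly, at any order, without the scalar nonlinear equation of [11]. The correction requires a fixed number of Fourier transforms and linear algebra in dimension 40.

### B. Higher Degrees

To apply Theorem 2 we need lower bounds for $B$. As in the Lemma, the codimension of a cone is at least the codimension of its intersection with a subspace, measured in that subspace.

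The Galerkin nonlinear Schrödinger equation conserves mass, momentum and a quartic energy [11]. A nontrivial combination of the first two has the form $\sum_{|k|\le K}(\lambda_1+\lambda_2k)|u_k|^2$, whose rank is at least $4K$. Writing $u=\alpha+i\beta$, the leading form of the energy is a multiple of $\int(\alpha^2+\beta^2)^2$. On complex trigonometric polynomials $\alpha,\beta$ of degree at most $K/3$, its gradient is a multiple of $(\alpha^2+\beta^2)(\alpha,\beta)$, with no truncation. This vanishes only if $\beta=\pm i\alpha$. Hence $B\ge2\lfloor K/3\rfloor+1$, and Theorem 2 applies for all large $K$.

For the periodic Toda lattice with $n$ sites, take the traces of the first $m$ powers of the Lax matrix, in Flaschka variables. These are forms of distinct degrees. When the off-diagonal entries vanish, the $k$-th trace is the sum of the $k$-th powers of the diagonal entries. For $k\ge2$, the gradient of this sum vanishes only at the origin. Hence $B\ge n$, and any prescribed number of these integrals can be conserved explicitly once the lattice is long enough.

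## VI. Conclusions

Explicit conservation of several invariants does not require a global transformation that makes them linear. For polynomial invariants of large rank, it suffices to make them even along a few directions, and to repeat this until the degree has been reduced to one. A small offset keeps every radical real and leaves the order of the predictor unchanged. For quadratic invariants, and for cubic ones with a known subspace $V$, one reduction suffices and the algorithm is the three-line corrector (8).

Because the target $c$ in (3) is free, the same correctors can impose prescribed, time-dependent values of the invariants in a forced or dissipative problem. A practical threshold for quartic invariants remains open, as does a closed-form treatment of points where the gradients become dependent.
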